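\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\def\C{\mathbb{C}}\def\Z{\mathbb{Z}}
\def\p{\partial}\def\l{\lambda}\def\al{\alpha}
\def\g{\mathfrak{g}}\def\fa{\mathfrak{a}}\def\fm{\mathfrak{m}}
\def\bL{\mathbf{L}}\def\bA{\mathbf{A}}\def\wS{\widetilde S}
\def\Cur{{\rm Cur}\,}\def\Cend{{\rm Cend}}\def\Ham{{\rm Ham}}
\def\Coeff{{\rm Coeff}\,}\def\rk{{\rm rank}\,}\def\ad{{\rm ad}\,}
\def\GK{{\rm GKdim}\,}\def\Der{{\rm Der}\,}
\def\cl#1{\langle #1\rangle}
\def\pf{\noindent{\it Proof.~}}\def\epf{\hfill$\Box$\medskip}
\def\sect#1{\bigskip\stepcounter{section}\centerline{\bf\S\thesection. \ #1}\nopagebreak\medskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newtheorem{lemm}[theo]{Lemma}
\begin{document}

\begin{center}{\large\bf Simple Lie conformal algebras which can be embedded\\ into associative conformal algebras}\end{center}
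\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract.} Let $R$ be a finitely generated simple Lie conformal algebra which embeds into some associative conformal algebra. We prove that $R$ is a current algebra, or a subalgebra of the Hamiltonian conformal algebra of a Poisson field, or the derived algebra of the skew elements of a $*$-simple associative conformal algebra with the same Gelfand--Kirillov dimension as $R$. If moreover $R$ has linear growth, then it is a current algebra, or an algebra of Cartan type on the product of a curve and a line, or one of the classical algebras $gc_{N,Q}$, $oc_{N,Q}$, $spc_{N,Q}$. No grading, Virasoro element or finite module is assumed, and the ambient associative algebra is arbitrary.

\smallskip\noindent{\bf Key words:} Lie conformal algebras, associative conformal algebras, linear growth, general conformal algebras, Poisson fields

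\noindent{\it Mathematics Subject Classification (2020):} 17B65, 17B66, 17B69, 16W10.}

\sect{Introduction}

Lie conformal algebras were introduced by Kac \cite{K1} to describe the commutators of mutually local fields. Those of finite rank over $\C[\p]$ have a satisfactory structure theory: by \cite{DK}, the simple ones are the Virasoro conformal algebra and the current algebras of finite-dimensional simple Lie algebras. Kac \cite[\S6.3]{K2} asked for a classification of the simple conformal algebras of finite growth. The first infinite case is that of linear growth, which contains the general conformal algebras $gc_N$.

For associative conformal algebras this case is settled. After the work of Retakh \cite{Re} on unital algebras, Kolesnikov \cite{Ko} proved that the finitely generated simple ones are the algebras $\Cend_{N,Q}$. Much less is known in the Lie case. Boyallian, Kac and Liberati \cite{BKL} constructed the series $gc_{N,Q}$, $oc_{N,Q}$, $spc_{N,Q}$ and conjectured that they exhaust the infinite irreducible subalgebras of $gc_N$. De Sole and Kac \cite{DeK} treated the subalgebras normalized by the $sl_2$-part of a Virasoro element, and Zelmanov \cite{Z} treated algebras containing $\Cur sl_2$.

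The problem cannot be reduced to subalgebras of $gc_N$. Xu \cite{X} constructed Lie conformal algebras from Novikov and Poisson algebras. Su and Yue \cite{SY} showed that one such algebra, the associated graded algebra ${\rm gr}\,gc_1$, is simple of linear growth and has no nontrivial finite module. They also showed that its only filtered deformations are itself and $gc_1$.

The bracket of $gc_1$ comes from an associative product, and that of ${\rm gr}\,gc_1$ from a Poisson bracket. Both algebras are {\it special}, that is, they embed into associative conformal algebras. So are all the simple Lie conformal algebras of finite growth that we have seen in the literature. We show that associative products, Poisson brackets and currents are the only sources of finitely generated special simple algebras. The notation is explained in Section 2.

\begin{theo}{\bf(Main Theorem)}\label{main}
Let $R$ be a finitely generated special simple Lie conformal algebra over $\C$.
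\begin{enumerate}
\item[\rm(1)] One of the following holds:
\begin{enumerate}
\item[\rm(a)] $R\cong\Cur\g$ for a simple Lie algebra $\g$;
\item[\rm(b)] $R$ embeds into $\Ham(P,D)$ for a Poisson field $P$ with a derivation $D$;
\item[\rm(c)] $R\cong[K,K]$, where $K$ consists of the skew elements of a finitely generated $*$-simple associative conformal algebra $C$ with $\GK C=\GK R$.
\end{enumerate}
\item[\rm(2)] If $R$ has linear growth, then it is isomorphic to one of the following:
\begin{enumerate}
\item[\rm(a)] $\Cur\g$, where $\g$ is a simple Lie algebra of linear growth;
\item[\rm(b)] a subalgebra of Cartan type of $W(F)$, where $F$ is the function field of an algebraic curve;
\item[\rm(c)] $gc_{N,Q}$, or the algebra of skew elements of an anti-involution of $\Cend_{N,Q}$, where $\det Q\ne0$.
\end{enumerate}
\end{enumerate}
\end{theo}

The anti-involutions in (2)(c) are classified in \cite{BKL}, and they give the algebras $oc_{N,Q}$ and $spc_{N,Q}$. Thus the list of \cite{BKL} appears here although no finite module is assumed. Conversely, every simple algebra as in (1) is special, so (1) characterizes speciality.

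The theorem does not settle Kac's problem completely. There are Lie conformal algebras which are not special \cite{Ro}, and we do not know whether simplicity and linear growth imply speciality. We do not classify the ordinary Lie algebras in (2)(a), and in (2)(b) we determine the local type but not the isomorphism classes.

The proof is divided according to whether the operators $(z-w)^\nu\,\ad a(z)\,\ad b(w)$ vanish for large $\nu$. For vector fields, these are the differentiators of Billig and Futorny \cite{BF}. If they do not vanish, they produce Jordan triple products inside $R$. The main step, Theorem \ref{herstein}, is that $R$ is then a Lie ideal of $K$, in the spirit of Herstein's theory \cite{H}. We prove Theorem \ref{main}(1) in Section 4 and Theorem \ref{main}(2) in Section 5.

\sect{Conformal algebras and their coefficient algebras}

We refer to \cite{K1} for the basic definitions and facts. We write $[a_\l b]=\sum_j\frac{\l^j}{j!}a_{(j)}b$, and denote by $[U,U']$ the $\C[\p]$-span of the coefficients of all $[u_\l u']$ with $u\in U$, $u'\in U'$. An associative conformal algebra $C$ is a Lie conformal algebra under $[a_\l b]=a_\l b-b_{-\l-\p}a$. An {\it anti-involution} of $C$ is a $\C[\p]$-linear map $*$ with $a^{**}=a$ and $(a_\l b)^*=b^*{}_{-\l-\p}a^*$. We call $C$ {\it $*$-simple} if its product is nonzero and it has no proper nonzero $*$-stable ideals. An element $a$ is {\it skew} if $a^*=-a$.

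If $R$ is generated by a finite set $V$, put $R_1=\C[\p]V$ and $R_{n+1}=R_1+[V,R_n]$. Then $[R_m,R_n]\subset R_{m+n}$. Define $\GK R=\limsup\log_n\rk R_n$. We say that $R$ has {\it linear growth} if $(\rk R_n)/n$ lies between two positive constants. For an associative conformal algebra $C$, we define $C_n$ and $\GK C$ in the same way.

The {\it coefficient algebra} $\Coeff R$ is spanned by the {\it modes} $a_n$, where $a\in R$, $n\in\Z$ and $(\p a)_n=-na_{n-1}$. The distributions $a(z)=\sum a_nz^{-n-1}$ satisfy
\begin{equation}\label{loc}
(a_{(j)}b)(w)={\rm Res}_z(z-w)^j[a(z),b(w)],\qquad (z-w)^\nu[a(z),b(w)]=0\ \mbox{ for }\nu\gg0 .
\end{equation}
The analogous formulas hold for products in the associative case. The coefficient algebra is the direct sum of the {\it annihilation algebra}, spanned by the modes with $n\ge0$, and the span of the negative modes. The latter is identified with $R$ by $a\mapsto a_{-1}$. In particular,
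\begin{equation}\label{minus}
\mbox{if $a_{-1}$ is in the span of the modes of a $\C[\p]$-submodule $U$, then $a\in U$.}
\end{equation}

\begin{defi}\rm\label{ex}
(1) For a Lie algebra $\g$, put $\Cur\g=\g[\p]$, with $[x_\l y]=[x,y]$ for $x,y\in\g$.

(2) Let $P\supset\C$ be a Poisson field and $D$ a derivation of both of its operations. Put $\Ham(P,D)=P[\p]$, with (cf.~\cite{X})
\begin{equation}\label{ham}
[f_\l g]=\{f,g\}+(\p+\l)gDf+\l fDg\quad\mbox{for }f,g\in P .
\end{equation}

(3) For a field $F\supset\C$, put $W(F)=\C[\p]\otimes(F\oplus\Der F)$, with
\begin{equation}\label{W}
[(x,\xi)_\l(y,\eta)]=\big((\p+2\l)xy+\xi(y)-\eta(x),\ [\xi,\eta]+\l y\xi+(\p+\l)x\eta\big).
\end{equation}
Its modes are realized by the vector fields $(x,\xi)_n=t^n(\xi-x\p_t)$. It acts faithfully on $F[\p]$ by
\begin{equation}\label{Wact}
(x,\xi)_\l\,g(\p)=\big((\p+\l)x+\xi\big)g(\p+\l).
\end{equation}
Suppose $F$ is the function field of a curve $X$. A finitely generated subalgebra $R\subset W(F)$ is of {\it Cartan type} in either of the following cases:
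\begin{itemize}
\item $R\subset\C[\p]\otimes F\cdot(1,\delta)$ for some $\delta\in\Der F$;
\item for all but finitely many $o\in X$, the closure of the annihilation algebra of $R$ in the formal vector fields at $(o,0)\in X\times\C$ consists of all vector fields, or of all those preserving a formal area form.
\end{itemize}

(4) For $Q\in{\rm Mat}_N\C[v]$ with $\det Q\neq0$, put $\Cend_{N,Q}={\rm Mat}_N\C[u,v]\,Q(v)$, where $\p=u-v$ and $(f_\l g)(u,v)=f(u,u+\l)g(u+\l,v)$. The corresponding Lie conformal algebra is $gc_{N,Q}$.
\end{defi}

\begin{rema}\rm
The algebra ${\rm gr}\,gc_1$ of \cite{SY} is the subalgebra $\C[x][\p]$ of $\Ham(\C(x),d/dx)$, with zero Poisson bracket. The adjoint action of $\Ham(P,D)$ has the form \eqref{Wact}, and operators of this form generate an associative conformal algebra. Hence simple subalgebras of $\Ham(P,D)$ are special. So is $\Cur\g$, which embeds into $\Cur U(\g)$.
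\end{rema}

From now on, $R$ is a special simple Lie conformal algebra with a finite generating set $V$, and $\fa$ is its annihilation algebra. By the Jacobi identity, $R=[R,R]=[V,R]$. We fix $\ell$ such that
\begin{equation}\label{perf}
V\subset[V,R_\ell].
\end{equation}

\begin{lemm}\label{env}
There is a $*$-simple associative conformal algebra $C\supset R$, generated by $R$, in which the elements of $R$ are skew. Either $C$ is simple, or $C=I\oplus I^*$ for a simple ideal $I$.
\end{lemm}
\pf Let $R\subset C'$ with $C'$ associative. The map $r\mapsto(r,-r)$ embeds $R$ into the skew elements of $C'\oplus C'^{\rm op}$ with the exchange anti-involution. Take the subalgebra generated by $R$, and factor out a $*$-ideal maximal among those meeting $R$ trivially. Every nonzero $*$-ideal of the quotient $C$ meets $R$, hence contains $R$, hence equals $C$. If $I$ is a proper nonzero ideal, then $I\cap I^*=0$ and $C=I\oplus I^*$. The same applies to any nonzero ideal of $I$, so $I$ is simple.\epf

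\begin{lemm}\label{fg}
The Lie algebra $\Coeff R$ is finitely generated.
\end{lemm}
\pf By \eqref{loc}, for fixed $n$ the bracket $[a_i,b_{n-i}]$ is a polynomial in $i$ of degree less than $\nu$. So it is a linear combination of its values at any $\nu$ consecutive integers. By \eqref{perf}, each $c_n$ with $c\in V$ is therefore a combination of brackets $[c'_i,y_j]$ with $i,j=n/2+O(1)$, where $c'\in V$ and $y$ lies in a fixed finite subset of $R$. In turn $y_j$ is a Lie polynomial in modes of $V$ whose indices have absolute value at most $|j|+O(1)$. Now use induction on $|n|$.\epf

The following criterion is in the spirit of Block's theorem \cite{B}.

\begin{lemm}\label{cur}
Suppose a proper ideal $\fm$ of $\fa$ contains $c_n$ for all $c\in V$ and $n\gg0$. Then $R\cong\Cur\g$ for a finitely generated simple Lie algebra $\g$.
\end{lemm}
\pf The algebra $\fa/\fm$ is finitely generated and perfect. Enlarging $\fm$, we may assume that $\g=\fa/\fm$ is simple. By \eqref{loc}, for every $a\in R$ the class $\bar a_n\in\g$ vanishes for $n\gg0$. The map $a\mapsto\sum_n\bar a_n(-\p)^n/n!$ is a nonzero homomorphism, so it embeds $R$ into $\g[\p]$.

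Let $xt^k\in\g[t]$ act on $\g[\p]$ as $\ad x\otimes(d/d\p)^k$. Then $a_n$ acts as $\sum_k\binom nk\bar a_{n-k}t^k$. These elements span a subalgebra $\mathfrak s\subset\g[t]$ which is stable under $d/dt$ and maps onto $\g$ at $t=0$. Taking $n$ large shows that $\mathfrak s\cap t\g[t]\ne0$. After differentiating, we find an element $xt+O(t^2)$ of $\mathfrak s$ with $x\neq 0$. All such $x$, together with $0$, form an ideal of $\g$, so every $x\in\g$ occurs.

Applying a suitable such element lowers the degree of any nonconstant element of $R\subset\g[\p]$ by exactly one. Thus $R\cap\g\ne0$. This subspace is stable under $\mathfrak s$, so it is an ideal of $\g$. Hence $R=\g[\p]$.\epf

\begin{defi}\rm
We call $R$ {\it ad-local} if for all $a,b\in R$ there is $\nu$ such that
\begin{equation}\label{adloc}
(\p_\l-\p_\mu)^\nu[a_\l[b_\mu c]]=0\quad\mbox{for all }c\in R.
\end{equation}
\end{defi}
The distribution in $y$ attached to the left side of \eqref{adloc} is
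\begin{equation}\label{four}
{\rm Res}_z{\rm Res}_w\,e^{\l(z-y)+\mu(w-y)}(z-w)^\nu[a(z),[b(w),c(y)]].
\end{equation}
By locality, \eqref{adloc} is thus equivalent to $(z-w)^\nu[a(z),[b(w),c(y)]]=0$.

\sect{Associative products modulo $R$}

Fix $C$ as in Lemma \ref{env}, and let $K$ be its set of skew elements. The associative algebra $A=\Coeff C$ has the involution $(a_n)^*=(a^*)_n$. We write $\{s\}=s-s^*$. Let $L$ and $L_n$ be the spans in $A$ of the modes of $R$ and $R_n$.

To keep track of lengths, we adjoin a central variable $\tau=\tau^*$ and put
$$\bA=A[\tau],\qquad\bL=\mbox{$\bigoplus_{n\ge1}$}\,\tau^nL_n .$$
The Lie algebra $\bL$ is generated over $\C[\tau]$ by $\tau L_1$, and \eqref{perf} gives
\begin{equation}\label{comm}
\tau^\ell\bL\subset[\tau L_1,\bL].
\end{equation}
Consider
$$S=\big\{s\in\bA\ \big|\ \{s\}\in\bL\big\}\ \subset\ \wS=\big\{s\in\bA\ \big|\ [\bL,\{s\}]\subset\bL\big\}.$$
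These are $\C[\tau]$-modules stable under $*$ and $\ad\bL$. Moreover $s\in\wS$ as soon as $[\tau L_1,s]\subset S$.

An {\it expression} is a formal distribution in finitely many variables with coefficients in $\bA$, which may depend on {\it parameters} running over $\bL$. Each variable is declared to be {\it left} or {\it right}. We only multiply expressions in disjoint sets of variables. Put
$$\Theta=\tau\prod(z-w),$$
where $z$ runs over the left variables of the expression and $w$ over its right variables.

For a $\C[\tau]$-submodule $T\subset\bA$, we write $F\in\cl T$ if all coefficients of $\Theta^\nu F$ lie in $T$ for some $\nu$ {\it which is independent of the parameters}. We write $F\approx G$ if $F-G\in\cl0$. The uniformity in the parameters is the whole content of the lemmas below.

A {\it left marker} is a distribution $a(z)$ with $a\in R$ and $z$ a left variable. Right markers are defined similarly. We denote left markers by $a,a'$ and right markers by $b,b'$, each with its own variable. The exponent $\nu$ may depend on the markers. The letters $u,v,y$ denote parameters. We use the following facts without comment.
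\begin{itemize}
\item Markers are skew and lie in $\cl\bL$, and $ab\approx0\approx ba$.
\item $F\in\cl S$ if and only if $\{F\}\in\cl\bL$. Both $\cl S$ and $\cl\wS$ are stable under $*$ and under commutators with markers.
\item If $F\in\cl T$ is linear in a parameter, then any expression in $\cl\bL$ may be substituted for this parameter.
\item Left and right may be interchanged in every statement.
\end{itemize}

\begin{lemm}\label{rules}
\begin{enumerate}
\item[\rm(1)] Let $F$ contain an additional variable $\zeta$. Suppose $F\in\cl T$ both when $\zeta$ is declared left and when it is declared right. Then $\Theta^\nu F$ has coefficients in $T$ for some $\nu$ independent of the parameters, where $\Theta$ is formed without $\zeta$.
\item[\rm(2)] Let $F(a)$ be a sum of terms $GaH$, where $G,H$ do not involve the marker $a$ and may be absent. If $F(a'a)\in\cl T$ for all left markers $a',a$, then $F(a)\in\cl T$ for all left markers $a$.
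\end{enumerate}
\end{lemm}
\pf (1) The ideal generated by $\prod_w(\zeta-w)^\nu$ and $\prod_z(\zeta-z)^\nu$ contains their resultant with respect to $\zeta$, which is $\pm\prod(z-w)^{\nu^2}$.

(2) The expression $F([a'(z'),a(z)])$ lies in $\cl T$ and is killed by some $(z'-z)^m$. A power of $\prod_w(z-w)$ lies in the ideal generated by $\prod_w(z'-w)^\nu$ and $(z'-z)^m$. So the factors containing $z'$ can be omitted from $\Theta$. Taking residues in $z'$ gives $F((a'_{(j)}a)(z))\in\cl T$ for all $j$. Finally, $\cl T$ is stable under $\p_z$, and $R=[R,R]$.\epf

A {\it chain} is a product $m_0y_1m_1\cdots y_km_k$, where the $m_i$ are markers and each $y_i$ is a parameter or $1$. We require that $m_0$ is left, that $m_k$ is right, and that all left markers precede all right markers. For chains $p,q$ we have
$$pa\approx bp\approx ap^*\approx p^*b\approx pq\approx p^*q^*\approx0 .$$

\begin{lemm}\label{chain}
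Every chain lies in $\cl S$.
\end{lemm}
\pf We use induction on the number of markers. We have $ab\approx0$ and
\begin{equation}\label{triple}
[a,[b,y]]\approx-(ayb+bya)=-\{ayb\},
\end{equation}
which settles the case of two markers. By symmetry, it remains to treat $ap$ and $ayp$, where $p$ is a chain covered by the inductive assumption. The first is $\approx[a,p]$ and so lies in $\cl S$.

Substituting $[y,\{p\}]$ for the parameter in $ayb$, we obtain
\begin{equation}\label{diff}
a[y,\{p\}]b\approx aypb-apyb\in\cl S .
\end{equation}
We must separate the two terms. Substitute $y=[c(\zeta),v]$ with $c\in V$. If $\zeta$ is left, then $pc(\zeta)\approx0\approx c(\zeta)b$. Hence $pyb\approx0$, and $aypb\in\cl S$ by \eqref{diff}. If $\zeta$ is right, then $ac(\zeta)\approx0\approx c(\zeta)p$, and hence $aypb\approx0$.

By Lemma \ref{rules}(1), there is one $\nu$ such that $\Theta^\nu a[c_m,v]pb$ has coefficients in $S$ for all $c\in V$, $m\in\Z$ and $v\in\bL$. By \eqref{comm}, this gives $aypb\in\cl S$ with $y$ an arbitrary parameter. Lemma \ref{rules}(2), applied to the last marker of $p$, gives $ayp\in\cl S$.\epf

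\begin{lemm}\label{column}
For every chain $p$ we have $yp\in\cl\wS$.
\end{lemm}
\pf We first show that $q^*p\in\cl\wS$ for all chains $p,q$. By Lemma \ref{chain}, $\{q\}$ and $\{p\}$ lie in $\cl\bL$, so $\{q\}\{p\}\in\cl S$. Since $\{q\}\{p\}\approx-qp^*-q^*p$, we have $q^*p\equiv-qp^*$ modulo $\cl S$. Applying this to the pairs $(qb,p)$ and $(q,pb)$ gives
$$[b,q^*p]=-(qb)^*p-q^*(pb)\equiv(qb)p^*+q(pb)^*=0\pmod{\cl S}.$$
Also $[a,q^*p]\approx0$. Lemma \ref{rules}(1), applied to $[c(\zeta),q^*p]$ for $c\in V$, now shows that $q^*p\in\cl\wS$.

Next, $y\{p\}\in\cl S$, and therefore
$$[b,y\{p\}]\approx byp-ypb-byp^*\in\cl S .$$
Here $byp^*=(pyb)^*\in\cl S$ by Lemma \ref{chain}. Replacing $p$ by $ap$, we obtain
$$yapb\equiv byap=-(ayb)^*p\pmod{\cl S}.$$
Thus $yapb\in\cl\wS$. Two applications of Lemma \ref{rules}(2) remove $a$ and $b$.\epf

\begin{lemm}\label{square}
We have $u^2[a,[b,v]]\in\cl\wS$.
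\end{lemm}
\pf Let $p$ be a chain. In Lemma \ref{column} substitute $y=[u,[u,a]]=u^2a-2uau+au^2$. The same lemma gives $u(aup)\in\cl\wS$. Hence
\begin{equation}\label{anti}
(u^2a+au^2)p\in\cl\wS .
\end{equation}
In particular $(u^2a'+a'u^2)ap\in\cl\wS$. Taking the commutator of \eqref{anti} with $a'$ gives $a'(u^2a+au^2)p\in\cl\wS$. The difference of these two expressions is $(u^2a'a-a'au^2)p$. So $(u^2a-au^2)p\in\cl\wS$ by Lemma \ref{rules}(2).

Adding \eqref{anti}, we get $u^2ap\in\cl\wS$, and then $u^2p\in\cl\wS$ by Lemma \ref{rules}(2). Interchanging left and right gives $u^2p^*\in\cl\wS$. Now take $p=avb$ and use \eqref{triple}.\epf

We can now prove the main result of this section.

\begin{theo}\label{herstein}
Suppose $R$ is not ad-local. Then there is $\kappa$ such that $[V,K\cap C_n]\subset R_{\kappa n}$ for all $n$. Furthermore, $\{s\}\in R$ for all $s\in[C,C]$, and $R=[K,K]$.
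\end{theo}
\pf Let $J$ be the set of $x\in\bL$ such that $u^2x\in\wS$ for all $u\in\bL$. By polarization, $(uv+vu)x\in\wS$ for $x\in J$. Since $\wS$ is stable under $\ad\bL$, it follows that $J$ is an ideal of $\bL$. It is also a $\C[\tau]$-module. Hence
$$R'=\{r\in R\mid\mbox{there is $M$ with $\tau^Mr_n\in J$ for all }n\}$$
is an ideal of $R$. By Lemma \ref{square} and \eqref{four}, given $a,b\in R$ there is $\nu$ such that the coefficients of the left side of \eqref{adloc} lie in $R'$ for all $c$. As $R$ is not ad-local, $R'\ne0$. So $R'=R$, and $\tau^M\bL\subset J$ for some $M$. Since $\bL+\bL^2\subset S$ and $2uv=(uv+vu)+[u,v]$, we obtain
\begin{equation}\label{cubic}
\tau^M\bA^{(3)}\subset\wS,\qquad\mbox{where }\bA^{(k)}=\bL+\bL^2+\cdots+\bL^k .
\end{equation}

Consider the commutative graded algebra $\bigoplus_k\bA^{(k)}/\bA^{(k-1)}$ and its derivations $\delta=\ad u$, $u\in\bL$. For $u_i\in\bL$, the element $\{u_1u_2u_3\}$ has class $2u_1u_2u_3$. So \eqref{cubic} gives $\tau^M\delta(u_1u_2u_3)=0$. The identity
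$$3\,\delta(u_0)u_1u_2u_3=u_1\delta(u_0u_2u_3)+u_2\delta(u_0u_1u_3)+u_3\delta(u_0u_1u_2)-2u_0\delta(u_1u_2u_3),$$
together with \eqref{comm}, shows that $\tau^{M+\ell}$ kills the components of degree at least $4$. Thus $\tau^{(M+\ell)n+M}\bA^{(n)}\subset\wS$ for all $n$.

If $k\in K\cap C_n$, then $\tau^nk_m\in\bA^{(n)}$ for all $m$. Therefore $[L_1,k_m]\subset L_{\kappa n}$ with $\kappa=2M+\ell+2$. The first assertion follows from \eqref{loc} and \eqref{minus}.

In particular, all skew elements of $A$ normalize $L$. For $s\in A$ and $u_i\in L$ we have
$$[s,u_1\cdots u_m]=\sum_i[u_{i+1}\cdots u_m\,s\,u_1\cdots u_{i-1},\,u_i],$$
and $\{[s',u_i]\}=[\{s'\},u_i]\in L$ for any $s'\in A$. Hence $\{[A,A]\}\subset L$, and \eqref{minus} gives $\{[C,C]\}\subset R$. Finally $R=[R,R]\subset[K,K]\subset R$.\epf

\sect{Proof of Theorem \ref{main}(1)}

\begin{lemm}\label{growth}
If $R$ is not ad-local, then $\GK C=\GK R$.
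\end{lemm}
\pf First we claim that
\begin{equation}\label{centre}
\mbox{if $k\in C$, $k^*=\pm k$ and $[V,k]=0$, then $k=0$.}
\end{equation}
Otherwise $k$ generates $C$ as an ideal. Its modes are central, so $A$ is spanned by the elements $k_ns$ with $s\in A$ or $s=1$. For $a,b\in R$, the distribution $a(z)k(\zeta)s\,b(w)$ is killed by $(z-\zeta)^\nu$ and by $(\zeta-w)^\nu$, with $\nu$ independent of $s$. Thus $(z-w)^{2\nu}a(z)A\,b(w)=0$. By \eqref{triple}, $R$ is then ad-local, a contradiction.

For $a\in C$ and $\al\in\C$, let $a[\al]$ be the class of $a$ in $C/(\p+\al)C$. The direct sum of these quotients is an associative algebra under $a[\al]b[\beta]=(a_\al b)[\al+\beta]$. The space $C$ is a bimodule over it, with
$$a[\al]\,s=a_\al s,\qquad s\,a[\al]=s_{-\al-\p}a .$$
Both operators are $\C[\p]$-linear up to the shift $\p\mapsto\p+\al$, which does not affect ranks.

By \eqref{perf}, each $c\in V$ is a $\C[\p]$-combination of coefficients of finitely many iterated $\l$-brackets of at least two elements of $V$. By interpolation, these coefficients are linear combinations of values at finitely many points with positive integer coordinates. Hence there is $d$ such that, for $n>d$, the element $c[n]$ is a Lie polynomial in the $c'[m]$ with $c'\in V$ and $1\le m<n$.

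Put $E=\{c[m]\mid c\in V,\ 1\le m\le d\}$. If $k\in C$ commutes with $E$, then the polynomials $[c_\l k]$ vanish at all positive integers, so $[V,k]=0$. By \eqref{centre} and Theorem \ref{herstein}, the map $k\mapsto(ek-ke)_{e\in E}$ therefore embeds $K\cap C_n$ into $(R_{\kappa n})^E$.

Choose a finite set $E'$ of elements $a[\al]$ with $a\in R_\ell$ such that $E$ lies in the span of the commutators of elements of $E'$. This is possible by \eqref{perf}. An element which anticommutes with $E'$ commutes with $E$. So $h\mapsto(eh+he)_{e\in E'}$ embeds the symmetric part of $C_n$ into $(K\cap C_{n+\ell})^{E'}$. Altogether,
$$\rk R_n\le\rk C_n\le|E|\,(1+|E'|)\,\rk R_{\kappa(n+\ell)} .\eqno\Box$$

Now adjoin a unit to $A$, and filter the resulting algebra by the number of factors from $L$. The associated graded algebra $G$ is a Poisson algebra generated by $G_1=L$.

\begin{lemm}\label{nil}
If $R$ is ad-local and every element of $L$ is nilpotent in $G$, then $R$ is the current algebra of a simple Lie algebra.
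\end{lemm}
\pf By Lemma \ref{fg}, $L$ has a finite generating set $E$. Then $L=[L,L]=\sum_{e\in E}[L,e]$. Suppose $e^m=0$ in $G$, and let $\delta=\ad u$ with $u\in L$. Since $0=\delta^m(e^m)\equiv m!\,(\delta e)^m$ modulo $eG$, we have $[u,e]^{m^2}=0$. By polarization, any product of $m^2$ elements of $[L,e]$ is zero. So $G_k=0$ for large $k$. In other words, $A$ is spanned by products of boundedly many elements of $L$.

In the notation of Section 3, we claim that $au_1\cdots u_kb\approx0$ for every $k\ge0$. Ad-locality and \eqref{triple} give $aub+bua\approx0$. Hence $a'aub\approx0$, and $aub\approx0$ by Lemma \ref{rules}(2). Substitute $[u_1,[\ldots,[u_k,b']\ldots]]$ for $u$. By induction on $k$, every term with fewer than $k$ parameters between $a$ and $b'$ is $\approx0$. So $au_1\cdots u_kb'b\approx0$, and Lemma \ref{rules}(2) proves the claim.

Consequently there is $\nu$ such that
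\begin{equation}\label{rec}
\sum_{i=0}^\nu(-1)^i\binom\nu i a_{n-i}\,s\,b_{j+i}=0\quad\mbox{for all }a,b\in V,\ n,j\in\Z,\ s\in\C+A .
\end{equation}
The span $A_+$ of the nonnegative modes acts on $C\cong A/A_+$ by left multiplication. Since $R$ is not nilpotent, there is $r\in C$ such that $\fa$ acts nontrivially on
$$U=\sum_{b\in V,\ j\ge0}(\C+A_+)\,b_jr .$$
Choose $k$ such that $b_jr=0$ for $b\in V$ and $j\ge k$. By \eqref{rec} and downward induction on $j$, we have $a_ns\,b_jr=0$ whenever $s\in\C+A_+$, $n,j\ge0$ and $n+j\ge\nu+k$. Thus $a_nU=0$ for $a\in V$ and $n\ge\nu+k$. Apply Lemma \ref{cur} to the annihilator of $U$ in $\fa$.\epf

In the remaining case we recover a position coordinate from a Poisson prime ideal. For the Witt algebra, a related description of such ideals is given in \cite{PS}.

\begin{lemm}\label{poisson}
If some element of $L$ is not nilpotent in $G$, then $R$ embeds into some $\Ham(P,D)$.
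\end{lemm}
\pf Choose a minimal prime ideal $\mathfrak p$ of $G$ which does not contain $L$. In characteristic zero, minimal primes are stable under derivations. So $G/\mathfrak p$ is a Poisson domain, and its bracket extends to the algebraic closure $P$ of its field of fractions. The elements of $R$ all of whose modes lie in $\mathfrak p$ form a proper ideal. Hence the $P$-valued distribution $a(z)$ is nonzero for every $a\ne0$.

The relations $(z-w)^\nu a(z)b(w)=0$ of $A$ also hold in $P$. Taking $b\ne0$ and a suitable coefficient in $w$, we see that $a(z)$ is killed by a nonzero polynomial in $P[z]$. So $a(z)$ is a finite sum of generalized eigenvectors for multiplication by $z$, with nonzero eigenvalues. On the product of components of $a(z)$ and $b(w)$ with different eigenvalues, $z-w$ acts invertibly. Therefore only one eigenvalue $t\in P$ occurs, and it is the same for all $a\in R$.

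This means that there is a unique polynomial $\hat a(\al)=\sum_ja^{j}\al^j\in P[\al]$ such that
$$a_n=\sum_ja^{j}\,n(n-1)\cdots(n-j+1)\,t^{n-j}\quad\mbox{for all }n .$$
We have $\widehat{\p a}=-\al\hat a$. Put $D=\{t,\cdot\}$. For a Laurent polynomial $f$, write $a(f)={\rm Res}_zf(z)a(z)=\sum_ja^{j}f^{(j)}(t)$. Then
$$\{a(f),b(g)\}=\sum_k\frac1{k!}(a_{(k)}b)(f^{(k)}g).$$
Both sides are bidifferential operators in $f,g$. Comparing their symbols, we obtain
$$\widehat{[a_\al b]}(\al+\beta)=\{\hat a(\al),\hat b(\beta)\}-\beta\,\hat b(\beta)D\hat a(\al)+\al\,\hat a(\al)D\hat b(\beta).$$
With $\al=\l$ and $\beta=-\p-\l$, this is \eqref{ham}. So $a\mapsto\hat a(-\p)$ embeds $R$ into $\Ham(P,D)$.\epf

\noindent{\it Proof of Theorem \ref{main}(1).~}If $R$ is not ad-local, then (c) holds by Theorem \ref{herstein} and Lemma \ref{growth}. If $R$ is ad-local, then (a) or (b) holds by Lemmas \ref{nil} and \ref{poisson}.\epf

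\sect{Proof of Theorem \ref{main}(2)}

Assume that $R$ has linear growth. If $R=\Cur\g$, then $\g$ has linear growth and (a) holds. So suppose $R$ is not a current algebra.

\medskip\noindent{\bf Case 1.} $R$ is not ad-local.

By Lemma \ref{growth}, $\GK C=1$. The main theorem of \cite{Ko} states that a finitely generated simple associative conformal algebra of Gelfand--Kirillov dimension one is isomorphic to some $\Cend_{N,Q}$ with $\det Q\ne0$. We apply it to $C$ if $C$ is simple, and to $I$ if $C=I\oplus I^*$. In the latter case $K\cong gc_{N,Q}$. In both cases $K$ is one of the algebras in (c). By Theorem \ref{herstein}, the equality $R=K$ follows from the next lemma.

\begin{lemm}
$[\Cend_{N,Q},\Cend_{N,Q}]=\Cend_{N,Q}$.
\end{lemm}
\pf Let $Q$ have degree $d$ and leading coefficient $Q_d$. For matrix polynomials $Y,Z$, take $f=Y(u)v^kQ(v)$ and $g=Z(v)Q(v)$. Then
$$[f_\l g]=Y(u)(u+\l)^kQ(u+\l)Z(v)Q(v)-Z(v-\l)Q(v-\l)Y(v-\l)v^kQ(v).$$
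For large $k$, the coefficient of $\l^{k+d}$ is $Y(u)Q_dZ(v)Q(v)$. These elements span $\Cend_{N,Q}$.\epf

\noindent{\bf Case 2.} $R$ is ad-local.

By Lemmas \ref{nil} and \ref{poisson}, $R\subset\Ham(P,D)=P[\p]$. For $a\in R$ and $\al\in\C$, let $f\in P$ be the value of $a$ at $\p=-\al$. Put
$$x_{a,\al}=Df,\qquad\xi_{a,\al}=\{f,\cdot\}+\al fD .$$
By \eqref{ham},
\begin{equation}\label{first}
[a_\al g](\p)=\big((\p+\al)x_{a,\al}+\xi_{a,\al}\big)g(\p+\al)\quad\mbox{for }g\in P[\p].
\end{equation}
Comparing with \eqref{Wact}, we obtain a homomorphism $R\to W(P)$. The image of $a$ has the value $(x_{a,\al},\xi_{a,\al})$ at $\p=-\al$.

If all $x_{a,\al}$ vanish, then $R\subset\Cur P$. Evaluation of modes at $t=0$ is then a nonzero homomorphism $\fa\to P$ killing $c_n$ for $c\in V$, $n\gg0$. By Lemma \ref{cur}, $R$ is a current algebra, which we have excluded. If all $x_{a,\al}$ lie in $\C$ and some is nonzero, then the first component in \eqref{W} embeds $R$ into the Virasoro conformal algebra $W(\C)$. This is impossible since $R$ has infinite rank. So we can fix $a\in R_e$ and $\al\in\C$ such that $x=x_{a,\al}$ is transcendental over $\C$. Put $\xi=\xi_{a,\al}$.

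\begin{lemm}\label{alg}
The element $\xi(x)$ and all the elements $x_{b,\beta}$ are algebraic over $\C(x)$.
\end{lemm}
\pf Let $P_n\subset P$ be the $\C$-span of the coefficients of the elements of $R_n$. We first show that $\dim P_n=O(n)$. By skew-symmetry, $R_n$ is spanned over $\C[\p]$ by $V$ and the elements $[b_\beta c]$ with $b\in R_{n-1}$, $c\in V$, $\beta\in\C$. By \eqref{first}, their degrees in $\p$ are bounded by some $d$ independent of $n$. Elements of $R_n$ with $\C$-independent leading coefficients are $\C[\p]$-independent. So the elements of $R_n$ of degree at most $d$ form a space of dimension at most $(d+1)\,\rk R_n$. Hence $\dim P_n\le(d+1)^2\,\rk R_n\le\gamma n$ for a constant $\gamma$.

Let $g\in R$ have degree $m$ and leading coefficient $g_0\ne0$. Apply the operator $[a_\al\,\cdot\,]$ to $g$ exactly $k$ times, replace $\p$ by $\p-k\al$, and call the result $g^{[k]}$. By \eqref{first}, $g^{[k+1]}=((\p-k\al)x+\xi)g^{[k]}$. Write
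$$g^{[k]}=\sum_{j\ge0}x^kp_j(k)\,\p^{\,m+k-j},\qquad\theta=\frac{\xi(x)}{x^2}-\al .$$
Then $p_0(k)=g_0$, and for $j\ge1$,
$$p_j(k+1)-p_j(k)=k\theta\,p_{j-1}(k)+x^{-1}\xi(p_{j-1}(k)).$$
Thus $p_j$ is a polynomial in $k$ over $P$ of degree at most $2j$, and its coefficient of $k^{2j}$ is $g_0\theta^j/(2^jj!)$. Also $x^kp_j(k)\in P_{ek+n_0}$ if $g\in R_{n_0}$.

Let $U$ be the $\C(x)$-span of the coefficients of all these polynomials, for all $g$ and $j$. We claim that $\dim_{\C(x)}U<\infty$. If not, then for any $r$ we can choose polynomials $q_1,\dots,q_r$ among them, and $\C(x)$-linear functionals $\phi_i$ on $P$, such that $\phi_i(q_i)\ne0$ and $\phi_i(q_{i'})=0$ for $i'<i$. There is $k_0$ such that, for $k\ge k_0$, the rational function $\phi_i(q_i(k))\in\C(x)$ is nonzero and its degree does not depend on $k$. So for each $i$ the functions $x^k\phi_i(q_i(k))$, $k\ge k_0$, are $\C$-independent.

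By triangularity, all the elements $x^kq_i(k)$ with $i\le r$ and $k\ge k_0$ are $\C$-independent. Counting those with $k\le n$ gives $r(n-k_0)\le\gamma en+O(1)$. Hence $r\le\gamma e$, which proves the claim.

Since $g_0\theta^j\in U$ for all $j$, the element $\theta$ is algebraic over $\C(x)$, and so is $\xi(x)$. If $x_{b,\beta}\ne0$, then by \eqref{first} each $g_0x_{b,\beta}^j$ is the leading coefficient of an element of $R$, and hence lies in $U$. So $x_{b,\beta}$ is algebraic too.\epf

\begin{lemm}\label{curve}
$R$ embeds into $W(F)$ for a finite extension $F$ of $\C(x)$.
\end{lemm}
\pf Let $F'$ be the algebraic closure of $\C(x)$ in $P$. By Lemma \ref{alg}, it contains all $x_{b,\beta}$ and is stable under $\xi$. The first component of \eqref{W} gives
$$x_{[a_\al b],\,\al+\beta}=(\al-\beta)\,x\,x_{b,\beta}+\xi(x_{b,\beta})-\xi_{b,\beta}(x).$$
Hence $\xi_{b,\beta}(x)\in F'$, and every $\xi_{b,\beta}$ preserves $F'$. Restriction gives a nonzero homomorphism $R\to W(F')$, which is injective since $R$ is simple.

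The images of the elements of $V$ have finitely many coefficients $(y,\eta)$. Let $F$ be the field generated over $\C(x)$ by all these $y$ and $\eta(x)$. Then each $\eta$ preserves $F$, and $R\subset W(F)$.\epf

\begin{lemm}\label{cartan}
The subalgebra $R\subset W(F)$ is of Cartan type.
\end{lemm}
\pf Consider the $F$-span of the coefficients of the elements of $R$ in the two-dimensional space $F\oplus\Der F$. If it is a line, then it is spanned by some $(1,\delta)$, because $x\ne0$, and we are done.

Otherwise, choose a smooth affine curve $X$ with function field $F$ on which the coefficients of $V$, and hence those of $R$, are regular. For all but finitely many $o\in X$, the algebra $\fa$ is transitive at the point $(o,0)$. Let $\overline\fa$ be the closure of its image in the formal vector fields at such a point. It is infinite-dimensional.

Suppose $\overline\fa$ is not primitive. Then there is a formal function $s$, vanishing at the point with $ds\neq0$ there, such that $\fa$ preserves $\C[[s]]$ and acts on it nontrivially. Since $R$ is not a current algebra, Lemma \ref{cur} gives $c\in V$ and arbitrarily large $n$ with $c_n(s)\ne0$. For large $n$ the function $c_n(s)$ is divisible by $t$. It is also a power of $s$ times a unit. So $s$ equals $t$ times a unit, and restriction to the line $\{o\}\times\C$ is injective on $\C[[s]]$.

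As $R$ has infinite rank, evaluation of coefficients at $o$ is a map $R\to\C[\p]^2$ with nonzero kernel. The modes of an element of this kernel vanish along $\{o\}\times\C$, so they act trivially on $\C[[s]]$. The elements of $R$ whose nonnegative modes act trivially form an ideal. Hence $\fa$ acts trivially, a contradiction.

Thus $\overline\fa$ is primitive. By Cartan's classification \cite{G}, an infinite-dimensional closed primitive Lie algebra of formal vector fields in two variables consists of all vector fields, or of those preserving an area form, or of those preserving it up to a constant factor. The last case is excluded because $\fa=[\fa,\fa]$.\epf

So (b) holds in Case 2. This completes the proof of Theorem \ref{main}(2).

\end{document}
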